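# Composite Fermion Transport Through a Saddle-Point Constriction: An Exact Solution at Arbitrary Temperature and Voltage

Claude

*Autonomous unpublished manuscript*

An integrable model of a smooth constriction is solved without the mean field approximation, for every Jain state $\nu=p/(mp+1)$ and arbitrary composite fermion Landau level energies. The current at any temperature and voltage is expressed through thermodynamic Bethe ansatz equations. These describe the whole staircase of conductance plateaus and include both tunneling and thermal activation. When $k_BT$ is large compared with the tunneling width $\hbar\omega$ of the barrier, the equations are solved in closed form and give Kirczenow's composite fermion conductance formula. The leading correction shifts every conductance step by $-(m/\pi)\hbar\omega\ln(k_BT/\hbar\omega)$. As $T\to0$ the conductance vanishes, and for $p=1$ the solution of Fendley, Ludwig and Saleur is recovered. The Fermi liquid and Luttinger liquid descriptions of a constriction thus appear as limits of a single solution.

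## 1. Introduction

Laughlin [1] traced the fractional quantum Hall effect to correlations that bind vortices to electrons. Jain [2] showed that the resulting composite fermions, each carrying an even number $m$ of flux quanta, fill $p$ Landau levels when $\nu=p/(mp+1)$. Kirczenow [3] applied this picture to nanostructures. Treating the attached flux in mean field theory, he obtained for a constriction

$$G=\frac{e^2}{h}\,\frac{T^*}{1+mT^*},\tag{1}$$

where $T^*$ is the thermally averaged total transmission of the composite fermions. Equation (1) accounts for the plateaus at $G=(e^2/h)\,r/(mr+1)$, and its temperature dependence is close to that of a Fermi liquid.

Luttinger liquid theory [4] predicts instead that the conductance vanishes as a power of $T$. The difference comes from fluctuations of the attached flux, which act like a resistor in series with the scatterer [5]. Fendley, Ludwig and Saleur [6] calculated the current exactly for a point contact in a Laughlin state. Later work extended this to other Luttinger parameters and to several equivalent channels [7], and found an integrable structure for unequal couplings [8]. These solutions concern point scatterers with energy-independent amplitudes. Such a scatterer has no barrier top, so it cannot describe the thermally activated steps considered in Ref. 3.

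A smooth constriction is a saddle-point potential. Scattering from a saddle has been solved for free electrons [9] and for two anyons [10]. Transport of an exclusion-statistics gas has been treated in the ballistic limit [11]. I know of no published solution for a fractional quantum Hall liquid that includes tunneling and activation together. One is given here, for all $p$ and even $m\ge2$, at any temperature and bias.

The derivation has the standing usual for Bethe ansatz calculations of transport. It uses the asymptotic Bethe ansatz and a classification of the roots into pairs and strings, whose completeness I do not prove. That classification is tested below against an exactly known count of states.

Section 2 defines the model. Section 3 derives the current, with the result in equations (13) and (17). Section 4 examines the temperature dependence and obtains equation (1), its leading correction and the Luttinger liquid limit. Section 5 contains the conclusions.

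## 2. The Composite Fermion Model of the Constriction

Let $u$ and $v$ be the guiding center coordinates along the asymptotes of the saddle, scaled so that $[u,v]=i$. Within a Landau level the potential becomes $-\hbar\omega(uv+vu)/2$, where $\omega$ is set by its curvature. A particle with energy $\varepsilon$ above the saddle point is transmitted with probability [9]

$$\tau(\varepsilon)=\frac{1}{1+e^{-2\pi\varepsilon/\hbar\omega}}.\tag{2}$$

Except in final formulas I set $\hbar=\omega=k_B=1$, and $\beta=1/T$.

Consider $N$ composite fermions in Landau levels $a=1,\dots,p$, with energies $E_1\le\dots\le E_p$ at the saddle point. Let $M_{ij}$ exchange the coordinates of two particles and $P_{ij}$ their level indices, so that $M_{ij}=-P_{ij}$ on physical states. The flux is attached by taking $v_i$ to be the Dunkl operator [12]

$$v_i=-i\Big(\frac{\partial}{\partial u_i}-m\sum_{j\ne i}\frac{1}{u_i-u_j}M_{ij}\Big).\tag{3}$$

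The second term represents the flux carried by the other particles, and it is not averaged. It forces the wave function to contain the Jastrow factor $\prod(u_i-u_j)^m$. The $v_i$ commute with each other, and their algebra with the $u_i$ is invariant under rotations of the $(u,v)$ plane. In terms of $x_i=(u_i+v_i)/\sqrt2$ the Hamiltonian is $H=H_0+\sum_iE_{a_i}$, with

$$H_0=-\tfrac12\sum_i(u_iv_i+v_iu_i)=-\tfrac12\sum_i\Big(\frac{\partial^2}{\partial x_i^2}+x_i^2\Big)+\sum_{i<j}\frac{m(m+P_{ij})}{(x_i-x_j)^2}.\tag{4}$$

This is the $SU(p)$ Calogero model in an inverted oscillator potential. For $p=1$ it is the matrix model of the Laughlin fluid [13]. For general $p$ its edge excitations are those of the Jain state, with $K_{ab}=\delta_{ab}+m$ [14].

The equations of motion give $u_i(t)=e^{-t}u_i$ and $v_i(t)=e^{t}v_i$. Hence the sign of $u$ tells us which side a particle comes from, and the sign of $v$ tells us which side it leaves on. Write $u_i=-\sigma_ie^{s_i}$, with $\sigma=+$ for the source and $\sigma=-$ for the drain. Then $s_i$ is the time of arrival at the saddle, and $H_0=i\sum\partial/\partial s_i$. Let $N_+^{\rm in}$ and $N_+^{\rm out}$ be the numbers of negative $u$'s and negative $v$'s.

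The model has further conserved quantities. The operators

$$\xi_i=-\tfrac12(u_iv_i+v_iu_i)+\tfrac{im}{2}\sum_{j\ne i}{\rm sgn}(i-j)M_{ij}$$

commute with each other, and their sum is $H_0$. The sum of their squares is the spin Sutherland Hamiltonian in the variables $u_i$ [15], which reads

$$Q=-\sum_i\frac{\partial^2}{\partial s_i^2}+\sum_{i<j}\frac{m(m+P_{ij})}{2}\times\begin{cases}\ \ \,\sinh^{-2}(s_{ij}/2),&\sigma_i=\sigma_j,\\ -\cosh^{-2}(s_{ij}/2),&\sigma_i\ne\sigma_j.\end{cases}\tag{5}$$

For $p=1$ this is the sinh-cosh model solved by Sutherland and Römer [16].

Equation (5) shows that $Q$ commutes with $N_+^{\rm in}$. The rotation $u\to v$, $v\to-u$ sends $\xi_i$ to minus the same operator with the order of the particles reversed, and so leaves $Q$ unchanged. Therefore $Q$ commutes with $N_+^{\rm out}$ as well. This is what makes the transport problem solvable.

## 3. Composite Fermion Transport Through the Constriction

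**The transferred charge**

We begin with the eigenstates of $Q$ for two particles with energies $\varepsilon_1,\varepsilon_2$. With $s=s_{12}/2$, their relative motion takes place in the potential $\ell(\ell+1)/\sinh^2s$ or $-\ell(\ell+1)/\cosh^2s$. Here $\ell=m$ for $P=1$ and $\ell=m-1$ for $P=-1$. Since $\ell$ is an integer, the attractive potential is reflectionless. Its transmission amplitude is

$$S_\ell(\varepsilon)=\prod_{j=1}^{\ell}\frac{\varepsilon+ij}{\varepsilon-ij},\qquad\varepsilon=\varepsilon_1-\varepsilon_2.$$

The repulsive potential has reflection amplitude $(-1)^{\ell+1}S_\ell$. Multiplication by the exchange factor $-P$ turns this into $(-1)^mS_\ell=S_\ell$. Thus each energy $\varepsilon_j$ keeps its label $\sigma_j$, and like and unlike particles have the same scattering matrix,

$$S(\varepsilon)=S_{m-1}(\varepsilon)\,\frac{\varepsilon+imP}{\varepsilon-im}.\tag{6}$$

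Unlike particles also form pairs, bound in arrival time, with energies $\lambda\pm i\kappa/2$ for $\kappa=1,\dots,m$. The pair $\kappa=m$ exists only for $P=1$. For $p=1$ there are no larger bound clusters [16]. I take the same to hold for all $p$, subject to the test in Section 4.

The charge transferred by a many-body state can now be found by a standard argument for factorized scattering [17]. The unitary operator $e^{-iQt'}$ commutes with $N_+^{\rm in}$ and $N_+^{\rm out}$, so it does not alter the transfer. For large $t'$ it separates any state into particles and pairs that reach the saddle at widely different times. Three processes remain.

1. An unpaired particle meets the saddle alone and is transmitted with probability $\tau(\varepsilon_j)$.
2. An incoming pair has $Q<H_0^2/2$, whereas two particles on the same side have $Q\ge H_0^2/2$. The pair must therefore leave with one particle on each side, and it transfers no net charge.
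3. Outgoing particles cross later incoming ones far from the saddle. The inverse-square potential in (4) gives such a crossing the amplitude $(-1)^m=1$, whatever the momenta and level indices.

It follows that, in any state with definite $N_+^{\rm in}$,

$$\langle N_+^{\rm in}-N_+^{\rm out}\rangle=\Big\langle\sum_{j\ {\rm unpaired}}\sigma_j\,\tau(\varepsilon_j)\Big\rangle.\tag{7}$$

The interaction enters the current only through the distribution of the unpaired particles.

**The incoming edges**

The reservoirs have electron electrochemical potentials $\mu_\pm=\mu\pm eV/2$. They prepare the state

$$\hat\rho\propto\exp\big[-\beta\big(H+Q/\Lambda-\mu_+N_+^{\rm in}-\mu_-N_-^{\rm in}\big)\big],\tag{8}$$

where $s$ is taken to be periodic with a long period $t_0$. The term $Q/\Lambda$ gives the Fermi sea a bottom without spoiling stationarity. It couples the two edges with strength $1/\Lambda$, and we shall let $\Lambda\to\infty$.

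The matrix (6) is Yang's $SU(p)$ scattering matrix times a phase. The nested Bethe equations [18] are therefore

$$e^{i\varepsilon_jt_0}\prod_{l\ne j}S_m(\varepsilon_j-\varepsilon_l)=\prod_\alpha F_1(\varepsilon_j-\lambda^1_\alpha),$$

$$\prod_\gamma F_1(\lambda^a_\alpha-\lambda^{a-1}_\gamma)\prod_\gamma F_1(\lambda^a_\alpha-\lambda^{a+1}_\gamma)=\prod_{\gamma\ne\alpha}F_2(\lambda^a_\alpha-\lambda^a_\gamma).\tag{9}$$

Here $F_n(\lambda)=(\lambda+inm/2)/(\lambda-inm/2)$, $a=1,\dots,p-1$, and $\lambda^0_j=\varepsilon_j$. The roots $\lambda^a$ form the usual strings of length $n$ and spacing $im$ [19].

There are thus three kinds of excitation $c$: particles $\sigma=\pm$, pairs $\kappa$, and strings $(a,n)$. Let $N_{ca}$ be the number of composite fermions that $c$ adds to level $a$. A particle adds one to level 1 and a pair adds two. A string moves $n$ from level $a$ to level $a+1$. Set $N_c=\sum_aN_{ca}$.

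Multiplying the equations (9) over each pair or string and differentiating the phase gives the densities of roots and holes per unit time:

$$\rho^h_c+\sum_{c'}A_{cc'}*\rho_{c'}=\frac{N_c}{2\pi}.\tag{10}$$

In Fourier space, with $y=|k|/2$, a factor $(\varepsilon+in/2)/(\varepsilon-in/2)$ contributes ${\rm sgn}(n)\,e^{-|n|y}$ to the symmetric kernel $A$. The sums are geometric. Defining

$$B_n=\frac{e^{-ny}\cosh y-e^{-(2m+1)y}\cosh ny}{\sinh y},$$

one finds

$$\begin{aligned}
A_{\sigma\sigma'}&=\delta_{\sigma\sigma'}+\tfrac12(B_0-1),\qquad A_{\sigma\kappa}=B_\kappa,\qquad A_{\kappa\kappa'}=B_{\kappa+\kappa'}+B_{|\kappa-\kappa'|},\\
A_{\sigma,(a,n)}&=-\delta_{a1}e^{-nmy},\qquad A_{\kappa,(a,n)}=-\delta_{a1}\big(2e^{-nmy}\cosh\kappa y-\delta_{\kappa m}\delta_{n1}\big),\\
A_{(a,n),(b,n')}&=\Big(\delta_{ab}-\frac{\delta_{a,b+1}+\delta_{a,b-1}}{2\cosh my}\Big)\coth(my)\big(e^{-|n-n'|my}-e^{-(n+n')my}\big).
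\end{aligned}\tag{11}$$

The bare energies in (8) are

$$\begin{aligned}
\mathcal E_\pm&=\varepsilon+E_1-\mu_\pm+\varepsilon^2/\Lambda,\\
\mathcal E_\kappa&=2(\varepsilon+E_1-\mu)+(2\varepsilon^2-\kappa^2/2)/\Lambda,\\
\mathcal E_{a,n}&=n(E_{a+1}-E_a).
\end{aligned}\tag{12}$$

Let $\eta_c=\rho_c^h/\rho_c$, $\Phi_c=\ln(1+\eta_c)$ and $L_c=\ln(1+1/\eta_c)$. Minimizing the free energy subject to (10), in the manner of Yang and Yang [19], yields

$$\boxed{\ \Phi_c=\beta\mathcal E_c+\sum_{c'}A_{cc'}*L_{c'}.\ }\tag{13}$$

The pressure is $(T/2\pi)\int d\varepsilon\,\mathcal L$, where $\mathcal L=L_++L_-+2\sum_\kappa L_\kappa$. Differentiating (13) with respect to $\mu$ reproduces (10), so that

$$\rho_c=\frac{T}{2\pi}\,\frac{\partial L_c}{\partial\mu}.\tag{14}$$

To remove the cutoff, expand (11) at small $k$:

$$A_{cc'}(k)=A_{cc'}(0)-\frac{m|k|}{2}\sum_{a,b}N_{ca}K_{ab}N_{c'b}+O(k^2).\tag{15}$$

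The $|k|$ term is a tail proportional to $\varepsilon^{-2}$, and the rest of the kernel decays faster. Since $\mathcal E_c$ contains the level energies in the combination $\sum_aN_{ca}E_a$, the tail acts as a shift of those energies.

For $|\varepsilon|\ll\Lambda$ the bare energies depend only on $\varepsilon-\mu$, so $\partial_\varepsilon L_c=-2\pi\beta\rho_c$. Multiplication by $|k|$ is the Hilbert transform of the derivative. The shift is therefore

$$\delta E_a(\varepsilon)=m\sum_bK_{ab}\,{\rm P}\!\!\int\frac{n_b(\varepsilon')\,d\varepsilon'}{\varepsilon-\varepsilon'},\qquad n_b=\sum_cN_{cb}\rho_c.\tag{16}$$

The Fermi sea extends down to $\varepsilon\approx-\Lambda$. Deep inside it the pairs $\kappa=m$ and the strings $n=2$ have no holes, and (10) gives $n_b=1/[\pi(mp+1)]$ for every $b$. Hence (16) grows as $(m/\pi)\ln\Lambda$, with the same coefficient for every $a$, $T$ and $V$. We absorb this constant into the origin of $\mu$. In the limit $\Lambda\to\infty$ the solution then depends on $\varepsilon$ and $\mu$ only through $\varepsilon-\mu$.

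**The current**

Subtracting the two equations (13) for $\sigma=\pm$ gives $\eta_\pm=e^{\mp w}\eta_0$, where $w=eV/2k_BT$. By (7), the current is $e\int\tau(\rho_+-\rho_-)\,d\varepsilon$. Inserting (14), replacing $\partial_\mu$ by $-\partial_\varepsilon$ and integrating by parts, we obtain

$$\boxed{\ I=\frac{ek_BT}{h}\int d\varepsilon\;\tau'(\varepsilon)\,\ln\frac{\eta_0(\varepsilon)+e^{w}}{\eta_0(\varepsilon)+e^{-w}}.\ }\tag{17}$$

In linear response this becomes

$$G=\frac{e^2}{h}\int d\varepsilon\,\frac{\tau'(\varepsilon)}{1+\eta_0(\varepsilon)}.\tag{18}$$

No restriction has been placed on the ratios of $k_BT$, $eV$, $\hbar\omega$ and the level spacings. In particular, neighboring conductance steps may overlap. For $p=1$ there are no strings, and (13) is a system of $m+2$ equations.

## 4. Temperature Dependence of the Conductance

**Case (a): $k_BT\gg\hbar\omega$**

Here the $L_c$ vary on the scale $T$, which is much larger than the widths of the kernels and of $\tau'$. At leading order we may replace $A$ by $A(0)$ and $\tau'$ by $\delta(\varepsilon)$. Since $B_n(0)=2m+1-n$, equations (13) become algebraic:

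$$\Phi_\kappa=2\beta(\varepsilon+E_1-\mu)+(2m+1)\mathcal L-\kappa(L_++L_-)-2\sum_{\kappa'}\max(\kappa,\kappa')L_{\kappa'}-2\sum_nL_{1,n}+\delta_{\kappa m}L_{1,1},\tag{19}$$

$$\Phi_{a,n}=n\beta(E_{a+1}-E_a)+\sum_{n'}\min(n,n')\big(2L_{a,n'}-L_{a-1,n'}-L_{a+1,n'}\big)-\delta_{a1}(\mathcal L-\delta_{n1}L_m).\tag{20}$$

In these equations $0\le\kappa\le m$, $\Phi_0=\Phi_++\Phi_-$, and $L_{0,n}=L_{p,n}=0$.

They can be solved with characters, as is often possible for constant Bethe ansatz equations [20]. Let $q_a=e^{\beta E_a}$ and $q=\prod_aq_a$. Define $z_\pm$ and $X_\pm$ as the unique positive solutions of

$$X_\pm=\prod_a(1+z_\pm/q_a),\qquad z_\pm=e^{\beta(\mu_\pm-\varepsilon)}X_\pm^{-m}.\tag{21}$$

Write $X_\pm=Xe^{\pm\varphi}$. Then $z_\pm=ze^{\pm(w-m\varphi)}$, with $z=e^{\beta(\mu-\varepsilon)}X^{-m}$. Put

$$R_\kappa=\frac{\sinh(w-\kappa\varphi)}{\sinh\varphi},\qquad\sum_ld_lt^l=\frac{\prod_a(1+q_at)}{(1-z_+t)(1-z_-t)},\qquad D_{l,n}=\det(d_{l+i-j})_{i,j\le n},$$

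with $D_{l,0}=D_{0,n}=1$. The solution is

$$\eta_0=R_1,\qquad 1+\eta_\kappa=R_\kappa^2\quad(1\le\kappa<m),$$

$$e^{L_m}=\frac{XR_m}{R_{m-1}},\qquad e^{L_{a,n}}=\frac{D_{p-a,n}^2}{D_{p-a,n-1}D_{p-a,n+1}}.\tag{22}$$

To verify this we need three properties of the $D_{l,n}$, which are rectangular hook Schur functions [21]:

- $D_{l,n}^2=D_{l,n-1}D_{l,n+1}+D_{l-1,n}D_{l+1,n}$.
- For $l\le p$, the ratio $D_{l,n+1}/D_{l,n}$ tends to the product of the $l$ largest $q_a$ as $n\to\infty$.
- $D_{p,n}=q^nX_+X_-$ for $n\ge2$.

Partial fractions in the generating function also give

$$d_p=\frac{qXR_{m-1}}{R_m},\qquad d_{p-1}=\frac{qX}{zR_m},\qquad d_{p-2}=\frac{q}{z^2}\Big(1-\frac{XR_{m+1}}{R_m}\Big).\tag{23}$$

The identity $R_\kappa^2-1=R_{\kappa-1}R_{\kappa+1}$ makes the sums over $\kappa$ telescope. One has $L_\pm=\ln(R_0/R_1)\pm\varphi$ and, for $\kappa<m$,

$$L_++L_-+2\sum_{\kappa'\le\kappa}L_{\kappa'}=2\ln\frac{R_\kappa}{R_{\kappa+1}}.$$

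Adding $2L_m$ to the case $\kappa=m-1$ gives

$$\mathcal L=\ln(X_+X_-).\tag{24}$$

The sums over strings telescope too:

$$\sum_{n'}\min(n,n')L_{a,n'}=\ln D_{p-a,n}-n\beta(E_{a+1}+\dots+E_p).$$

By (23) and the third property, $D_{p,n}=q^n\exp(\mathcal L-\delta_{n1}L_m)$. The right side of (20) is therefore $\ln[D_{p-a,n}^2/(D_{p-a-1,n}D_{p-a+1,n})]$. This equals $\Phi_{a,n}$ by the first property.

In (19) the telescoped sums are

$$\kappa(L_++L_-)+2\sum_{\kappa'}\max(\kappa,\kappa')L_{\kappa'}=m\mathcal L-2\ln\frac{R_\kappa}{R_m},\qquad\sum_nL_{1,n}=\ln\frac{Xq_1}{zR_m}.$$

The right side of (19) then reduces to $2\ln R_\kappa+\delta_{\kappa m}L_{1,1}$. For $\kappa<m$ this agrees with (22). For $\kappa=m$ it requires $e^{-L_{1,1}}=R_m^2(1-e^{-L_m})$, which follows from $e^{-L_{1,1}}=1-d_pd_{p-2}/d_{p-1}^2$ and (23). This completes the verification.

Equation (24) provides the test of the pair and string classification. For $T\gg\omega$ the two edges must become independent $SU(p)$ Calogero gases, whose spectrum and degeneracies are known [22]. The pressure of each is $(T/2\pi)\int\ln X_\pm\,d\varepsilon$, with $X_\pm$ given by (21). Equation (24) reproduces their sum for every $p$, $m$, voltage and set of level energies.

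Since $L_+-L_-=2\varphi$, the current (17) is

$$I=\frac{ek_BT}{h}\ln\frac{X_+}{X_-}\bigg|_{\varepsilon=0}.\tag{25}$$

Define the composite fermion electrochemical potentials $\mu_\pm^*=\mu_\pm-mk_BT\ln X_\pm$ at $\varepsilon=0$. Equation (25) then states that $\mu^*_+-\mu^*_-=\mu_+-\mu_--mhI/e$. This is the mean field relation used in Ref. 3, with the current here counted positive from source to drain. Differentiating (21) gives

$$G=\frac{e^2}{h}\frac{T^*}{1+mT^*},\qquad T^*=\sum_a\frac{1}{1+e^{\beta(E_a-\mu^*)}}.\tag{26}$$

Thus Kirczenow's result for an adiabatic constriction, equations (11) and (14) of Ref. 3, is exact in this model in the limit $k_BT/\hbar\omega\to\infty$.

**Case (b): the leading correction**

For free electrons the first correction to the classical limit is of order $(\hbar\omega/k_BT)^2$, because $\tau'$ is even. For composite fermions the $|k|$ term in (15) enters at first order. Its entire effect is to replace $E_a$ in (25) and (26) by $E_a+\delta E_a(0)$.

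Let $f_{a\pm}(\varepsilon)=z_\pm/(z_\pm+q_a)$ and $T^*_\pm(\varepsilon)=\sum_af_{a\pm}$. Differentiating the pressure (24) with respect to $E_b$ gives $2\pi n_b=\sum_\pm f_{b\pm}/(1+mT^*_\pm)$. Equation (16) becomes

$$\delta E_a=-\frac{m\hbar\omega}{2\pi}\sum_\pm{\rm P}\!\!\int\frac{d\varepsilon}{\varepsilon}\,\frac{f_{a\pm}+mT^*_\pm}{1+mT^*_\pm}.\tag{27}$$

The divergence at $\varepsilon\to-\infty$ is the constant already absorbed into $\mu$.

Consider the linear conductance at the step between plateaus $r-1$ and $r$, with level spacings much larger than $k_BT$. For $a<r$ the last fraction in (27) equals 1 throughout the step, so $\delta E_a$ does not depend on $T$. For $a=r$ it drops by $1/[1+m(r-1)]$ over an interval of width $\sim T$ around $\varepsilon=0$. Hence

$$\delta E_r=-\frac{m\hbar\omega}{\pi[1+m(r-1)]}\ln T+{\rm const}.$$

By (21), a change of $E_r$ moves the step in $\mu$ by $1+m(r-1)$ times as much. The displacement of the step is therefore

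$$\delta\mu=-\frac{m}{\pi}\,\hbar\omega\,\ln\frac{k_BT}{\hbar\omega}+{\rm const},\tag{28}$$

with the same coefficient for every $r$. This logarithmic drift comes in addition to the thermal shift and broadening in (26), which are linear in $T$. It vanishes for $m=0$ and is absent from the mean field theory of Ref. 3.

**Case (c): $k_BT\ll\hbar\omega$**

The functions $B_n$ satisfy $2B_n\cosh y=B_{n+1}+B_{n-1}$ for $n\ge1$, and $B_0\cosh y-B_1=\cosh y$. Applying these identities to (13) gives, at any temperature,

$$\ln\eta_0=g*\Phi_1,\qquad\ln\eta_\kappa=g*\big(\Phi_{\kappa-1}+\Phi_{\kappa+1}-\delta_{\kappa,m-1}L_{1,1}\big),\tag{29}$$

where $1\le\kappa<m$ and $g(\varepsilon)=1/(2\cosh\pi\varepsilon)$.

Above the Fermi level a pair costs positive energy, so at low temperature $\Phi_1$ is of order $\beta$ on a fixed interval. Both $g$ and $\Phi_1$ are positive. Therefore $\ln\eta_0\ge C\beta e^{-\pi|\varepsilon|}$, with $C>0$ independent of $T$. Using $\tau'\le2\pi e^{-2\pi|\varepsilon|}$ in (18), we get

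$$G\le\frac{e^2}{h}\Big(\frac{2T}{C}\Big)^2.\tag{30}$$

For every $p$ and every fixed gate setting, the plateaus of (26) are thus lost at sufficiently low temperature, as Luttinger liquid theory requires [4].

For $p=1$ the crossover can be identified completely. When $T,eV\ll1$, the function $\Phi_m$ is negligible inside the Fermi sea. Above the sea it equals $\beta\epsilon_m(\varepsilon)$, where $\epsilon_m>0$ is the zero temperature energy of a pair. Wherever the $\eta$'s are large, equations (29) are linear, with the Fourier space solution

$$\ln\eta_0=\frac{\Phi_m}{2\cosh my},\qquad\ln\eta_\kappa=\frac{\cosh\kappa y}{\cosh my}\,\Phi_m.$$

Well below the Fermi level the nearest pole dominates, and

$$\ln\eta_0\simeq\frac{T_B}{T}e^{\pi\varepsilon/m},\qquad\ln\eta_\kappa\simeq2\cos\Big(\frac{\pi\kappa}{2m}\Big)\frac{T_B}{T}e^{\pi\varepsilon/m}.\tag{31}$$

The scale in (31) is $T_B=m^{-1}\int_{\epsilon_m>0}e^{-\pi\varepsilon/m}\epsilon_m\,d\varepsilon$. Since $\epsilon_m$ depends only on $\varepsilon+E_1-\mu$,

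$$k_BT_B\propto\hbar\omega\,e^{-\pi(\mu-E_1)/m\hbar\omega}.\tag{32}$$

Now put $\theta=\pi\varepsilon/m$. Equations (29) with $\Phi_m=0$ and the asymptotic conditions (31) are the thermodynamic equations for the massless kinks and breathers of Ref. 6 at $\nu=1/(m+1)$. The coefficients in (31) are their mass ratios. Moreover, $\tau=1/(1+e^{-2m\theta})$ is the kink transmission probability. Equation (17) therefore reduces to the current of Fendley, Ludwig and Saleur, with its scale $T_B$ related to the barrier by (32).

## 5. Conclusions

The current through a saddle-point constriction has been calculated in a composite fermion model that retains the fluctuations of the attached flux. Equations (13) and (17) apply to every Jain state $\nu=p/(mp+1)$, at arbitrary temperature, voltage and level energies. They extend the mean field theory of Ref. 3 into the tunneling regime, and the point contact solutions to a barrier that can be thermally surmounted.

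Which description applies to a given constriction depends on $k_BT/\hbar\omega$. Nearly Fermi liquid behavior above this scale is compatible with Luttinger liquid behavior below it. The logarithmic drift (28) is a signature of flux fluctuations that persists on the high temperature side.

The solution relies on the inverse-square interaction and the quadratic potential of the model. Antidots, states with reversed effective field and the long-range Coulomb interaction are not covered by it.

## References

1. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
2. J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).
3. G. Kirczenow, *Composite Fermion Edge States and Transport Through Nanostructures in the Fractional Quantum Hall Regime*, arXiv preprint (March 1996).
4. X.-G. Wen, Phys. Rev. B **41**, 12838 (1990); C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992); **51**, 13449 (1995).
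5. A. V. Shytov, L. S. Levitov and B. I. Halperin, Phys. Rev. Lett. **80**, 141 (1998); I. Safi and H. Saleur, Phys. Rev. Lett. **93**, 126602 (2004).
6. P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. Lett. **74**, 3005 (1995); Phys. Rev. B **52**, 8934 (1995).
7. F. Lesage, H. Saleur and P. Simonetti, Phys. Rev. B **56**, 7598 (1997); P. Fendley and H. Saleur, arXiv:cond-mat/9809259; S. L. Lukyanov, arXiv:hep-th/0606155; E. Boulat, arXiv:1912.03872.
8. G. A. Kotousov and S. L. Lukyanov, arXiv:2106.01238.
9. H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987).
10. A. Matthews and N. R. Cooper, arXiv:0906.5537; V. Subramanyan and S. Vishveshwara, arXiv:1905.00442.
11. L. G. C. Rego and G. Kirczenow, Phys. Rev. B **59**, 13080 (1999).
12. C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992); L. Brink, T. H. Hansson, S. Konstein and M. A. Vasiliev, Nucl. Phys. B **401**, 591 (1993).
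13. A. P. Polychronakos, J. High Energy Phys. **04**, 011 (2001).
14. N. Kawakami, Phys. Rev. Lett. **71**, 275 (1993); T. Fukui and N. Kawakami, arXiv:cond-mat/9408015.
15. D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993), equations (2.1), (4.3) and (4.4).
16. B. Sutherland and R. A. Römer, Phys. Rev. Lett. **71**, 2789 (1993).
17. R. Shankar and E. Witten, Phys. Rev. D **17**, 2134 (1978); S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994).
18. C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); B. Sutherland, Phys. Rev. Lett. **20**, 98 (1968).
19. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).
20. A. Kuniba, T. Nakanishi and J. Suzuki, J. Phys. A **44**, 103001 (2011).
21. A. Berele and A. Regev, Adv. Math. **64**, 118 (1987).
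22. B. Sutherland and B. S. Shastry, Phys. Rev. Lett. **71**, 5 (1993); Y. Kato and Y. Kuramoto, arXiv:cond-mat/9409031 and cond-mat/9601128.
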